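# The Vandermonde defect of algebraic integers, effective bounds for optimal sets, and Schinzel's problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K\ne\mathbb Q$ be a number field of degree $d=r_1+2r_2$, with ring of integers $\mathcal O$ and absolute discriminant $\Delta>0$. Write $N$ for the absolute norm and $i!_K=\prod_{\mathfrak p}\mathfrak p^{\sum_{k\ge1}\lfloor i/N\mathfrak p^k\rfloor}$ for Bhargava's factorial. For $S\subset\mathcal O$ with $|S|=n$, define the *defect*

$$\mathcal D(S)=\frac{\prod_{x,y\in S,\ x\ne y}N(x-y)}{\prod_{i<n}N(i!_K)^2}.$$

This is a positive integer. It equals $1$ exactly when $S$ is *$(n-1)$-optimal*, meaning that every polynomial of degree $<n$ which is integral on $S$ is integral on $\mathcal O$ [BFS, §2].

**Previous results.** Volkov and Petrov [VP] proved that $\mathbb Z[i]$ has no large optimal sets. Byszewski, Frączyk and Szumowicz [BFS] extended this to imaginary quadratic fields. The best result I know is due to Frączyk and Szumowicz [FS]: for each $K\neq\mathbb Q$, one has $\mathcal D(S)>1$ once $|S|$ is large enough. Their proof uses compactness, and gives neither a bound for the threshold nor a growth rate for $\mathcal D(S)$.

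**New results.** We obtain both, uniformly in the field.

**Theorem 1.** There are absolute, effectively computable $c,C>0$ such that, for every $K\ne\mathbb Q$ and every $S\subset\mathcal O$ with $|S|=n\ge(d^d\Delta)^C$,
$$\mathcal D(S)\ge\Delta^{cn^2}.$$
In particular, there are no $n$-optimal sets for $n\ge(d^d\Delta)^C$.

The exponent $n^2$ is sharp. Let $B_K=\sum_\rho\operatorname{Re}(1/\rho)$, summed with multiplicity over the nontrivial zeros of $\zeta_K$.

**Theorem 2.** The limit $\delta_K=\lim_{n\to\infty} n^{-2}\min_{|S|=n}\log\mathcal D(S)$ exists, and $\delta_K\asymp B_K$ with absolute constants. For every quadratic field, real or imaginary,
$$\delta_K=B_K .$$

A *Schinzel sequence* is a sequence in $\mathcal O$ whose first $N\mathfrak a$ terms form a complete residue system modulo $\mathfrak a$, for every nonzero ideal $\mathfrak a$. Following Browkin, Schinzel asked in 1969 whether one exists for some $K\ne\mathbb Q$. The survey [S, §5] lists this as open. It records that $K$ cannot be quadratic (Wantuła), must have class number one (Wasén), and must be norm-Euclidean (Frisch).

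**Theorem 3.** For every $K\neq\mathbb Q$ there is $\eta>0$ such that every sufficiently large finite $S\subset\mathcal O$ contains $x,y$ with $N(x-y)\ge(1+\eta)|S|$. Consequently, no number field other than $\mathbb Q$ has a Schinzel sequence.

All three theorems are unconditional. The continuous energy and the limit measures used below come from [BFS, §5] and [FS]. We do not use the main theorems of those papers.

## 2. Notation and standard facts

Implied constants are absolute and effective unless $K$ is declared fixed. Put $\mathcal L=\log\Delta$. By Minkowski's bound, $\Delta\ge3$ and $d\ll\mathcal L$.

Let $V=K\otimes\mathbb R=\mathbb R^{r_1}\times\mathbb C^{r_2}$. The letter $v$ runs over the infinite places and $\tau$ over the $d$ complex embeddings. Both $|x|_v$ and $|x|_\tau$ denote the ordinary absolute value of the corresponding coordinate, and $N(x)=\prod_\tau|x|_\tau$. Give $V$ the measure $dx=2^{r_2}\Delta^{-1/2}\,\mathrm{Leb}$, for which $\mathcal O$ has covolume $1$.

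Let $\mathcal F$ be the set of compactly supported measurable $f:V\to[0,1]$ with $\int f=1$. Put
$$W(S)=\sum_{x\ne y\in S}\log N(x-y),\qquad I(f)=\iint\log N(x-y)f(x)f(y)\,dx\,dy,\qquad I_K=\inf_{f\in\mathcal F}I(f).$$
Every term of $W(S)$ is nonnegative.

Write $\zeta_K(s)=\kappa\big(\frac1{s-1}+\gamma_K+\cdots\big)$, and let $\gamma$ be Euler's constant. We *define*
$$\delta_K=I_K+\tfrac32+\gamma_K-\gamma,$$
and show in §3 that this is the limit in Theorem 2.

We use three standard facts about $\zeta_K$. Write $s=\sigma+it$ and $\psi=\Gamma'/\Gamma$.

**(Z1)** The Hadamard product gives, for $\sigma>1$,
$$L(\sigma):=\sum_\rho\operatorname{Re}\frac1{\sigma-\rho}=\frac1\sigma+\frac1{\sigma-1}+\frac{\mathcal L}2+\frac{r_1}2\big(\psi(\tfrac\sigma2)-\log\pi\big)+r_2\big(\psi(\sigma)-\log2\pi\big)+\frac{\zeta_K'}{\zeta_K}(\sigma).$$
Since $L(1)=B_K$, letting $\sigma\to1$ and putting $J=I_K-\mathcal L/2$ gives
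$$\delta_K=B_K+J+\tfrac12-\gamma+\tfrac{r_1}2(\gamma+\log4\pi)+r_2(\gamma+\log2\pi).\tag{1}$$

**(Z2)** For any number field and $T\ge2$, the number of nontrivial zeros with $|\operatorname{Im}\rho|\le T$ is
$$N_K(T)=\tfrac T\pi\log\big(\Delta(T/2\pi e)^d\big)+O(\mathcal L+d\log T)$$
(see [HSW]). For $d\geq2$ and $T\ge2\pi e$, this gives $N_K(T)-2N_{\mathbb Q}(T)\ge(T/\pi-O(\log T))\mathcal L$. We may therefore fix an absolute $T_0$, not the ordinate of a zero of $\zeta$, such that
$$N_K(T_0)\ge2N_{\mathbb Q}(T_0)+\mathcal L.\tag{2}$$
At least half of these zeros have real part $\ge\frac12$. Hence $B_K\gg\mathcal L$.

**(Z3)** Put $\mathcal L_t=\mathcal L\log(|t|+3)$. For an absolute $c_0\in(0,\frac14)$, the region $\sigma\ge1-c_0/\mathcal L_t$ contains at most one zero of $\zeta_K$. Such an *exceptional* zero is real and simple [LMO, Lemma 2.3]. For $\frac12\le\sigma\le2$, by [LO, Lemma 5.6],
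$$\frac{\zeta_K'}{\zeta_K}(s)=\sum_{|\operatorname{Im}\rho-t|\le1}\frac1{s-\rho}-\frac1{s-1}+O(\mathcal L_t).$$

**Lemma 4.** We have
$$-r_1\log2\pi-r_2(1+\log2\pi)\le J\le-\tfrac32r_1-r_2(\tfrac12+\log2\pi).$$
Consequently $I_K\le\mathcal L/2$, and
$$B_K-0.29r_1-0.43r_2-1\le\delta_K\le B_K+d.\tag{3}$$

*Proof.* The mean of $\log|x-y|$ is $\log a-\frac32$ on an interval of length $a$, and $\log a-\frac14$ on a disc of radius $a$. A product of intervals of length $\Delta^{1/(2d)}$ and discs of radius $\Delta^{1/(2d)}/\sqrt{2\pi}$ has volume $1$ and gives the upper bound.

Let $h(p)=-\int p\log p$ denote entropy with respect to Lebesgue measure. The sharp logarithmic Hardy–Littlewood–Sobolev inequality [CL] says that a bounded, compactly supported probability density $p$ on $\mathbb R^k$ satisfies
$$k\iint\log|x-y|\,p(x)p(y)\ge h(p)-A_k,\qquad A_1=\log2\pi,\quad A_2=1+\log\pi.$$
Apply this to the marginal of $f\,dx$ at each place, and sum. By subadditivity, the marginal entropies add up to at least the entropy of $f\,dx$. This is at least $\mathcal L/2-r_2\log2$, because $f\le1$. The lower bound follows, and (1) gives (3). ∎

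## 3. From finite sets to densities

A *box* $Q$ is a product of intervals at the real places and axis-parallel squares at the complex places, with sides $\ell_v$. Its *size* is $\ell=(\prod_\tau\ell_\tau)^{1/d}$. Put $R=d\Delta^{1/d}$.

**Lemma 5.** A box $Q$ of size $\ell$ satisfies $|\mathcal O\cap Q|\le(1+R/\ell)^d\operatorname{vol}Q\le(2\ell+2R)^d$.

*Proof.* Multiply by $u\in V$ with positive coordinates and $N(u)=1$, chosen so that all sides become $\ell$. Use the Euclidean norm $(\sum_\tau|x|_\tau^2)^{1/2}$. The dual of $u\mathcal O$ is the complex conjugate of $u^{-1}\mathfrak d^{-1}$, where $\mathfrak d$ is the different. Its nonzero vectors have $N\ge1/\Delta$, and hence length at least $\sqrt d\,\Delta^{-1/d}$.

By Banaszczyk's transference theorem [Ba], the covering radius times the shortest dual length is at most $d/2$. So $u\mathcal O$ has covering radius at most $R/2$. The Voronoi cells of the lattice points in $uQ$ have volume $1$ and lie in a box with all sides $\ell+R$. ∎

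For a finite $T\subset\mathcal O$ with $|T|\ge2$, let $D_\tau$ be the diameter of $\tau(T)$, and put $H=\sum_\tau\log D_\tau$. For distinct $x,y\in T$ we have $N(x-y)\ge1$, so
$$e^{-H}\le|x-y|_\tau/D_\tau\le1.\tag{4}$$
Choose $Y\subset T$ with $|Y|\le2d$ containing a pair that realises each $D_\tau$. Call $x\in T\setminus Y$ *$A$-close* if $N(x-y)\le A$ for all $y\in Y$.

**Lemma 6.**

(a) If more than $(4d^3)^d$ points are $A$-close, then $H\le2d\log A+2d^2$.

(b) Fix $K$. If $|T|=n$ is large and $N(x-y)\le2n$ for all $x,y\in T$, then $e^H\ll_K n$.

*Proof.* For $x\in T\setminus Y$, put $a_\tau(x)=\min_{y\in Y}|x-y|_\tau$ and $P(x)=\prod_\tau a_\tau(x)$. If $x$ is $A$-close and $y\in Y$, the ratios $|x-y|_\tau/a_\tau(x)$ are all at least $1$, and their product is at most $A/P(x)$. Hence
$$D_\tau\le2A\,a_\tau(x)/P(x),\qquad e^H\le(2A)^dP(x)^{1-d}.\tag{5}$$

(a) Cut $[-H,0]$ into $2d^2$ equal intervals. Label $x$ by recording, for each $\tau$, a $\tau$-nearest point of $Y$ and an interval containing $\log(a_\tau(x)/D_\tau)$. There are at most $(4d^3)^d$ labels, so two $A$-close points $x\ne x'$ share one. Then $|x-x'|_\tau\le2e^{H/(2d^2)}a_\tau(x)$ for all $\tau$. Taking the product gives $1\le2^de^{H/(2d)}P(x)$. Now (5) gives $H\le d\log A+d^2\log2+H/2$.

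(b) By (a), $H\ll\log n$. This time label $x$ by its nearest points and the integers $k_\tau=\lfloor\log_2(D_\tau/a_\tau(x))\rfloor\ge0$. By (4) there are $O((\log n)^d)$ labels. By Lemma 5, only $O(1+P(x))$ points share the label of $x$.

If $2^{-j-1}<P(x)/n\le2^{-j}$, then (5) gives $k_\tau\le j+3$ for all $\tau$. Therefore
$$\#\{x:P(x)\le2^{-j_0}n\}\ll(\log n)^d+n\sum_{j\ge j_0}(j+4)^d2^{-j}.$$
For a large constant $j_0$ and large $n$, this count is less than $n/2$. So some $x$ has $P(x)\gg n$, and (5) finishes the proof. ∎

**Proposition 7.** If $C$ is a sufficiently large absolute constant and $|S|=n\ge(d^d\Delta)^C$, then
$$W(S)/n^2\ge\log n+I_K-O\big(n^{-1/(14d)}\log n\big).$$

*Proof.* Put $m=n^{1/(14d)}\ge R^{C/14}$. Since $R\ge\max(d,3)$, taking $C$ large makes $m$ exceed any required constant multiple of $R^3$. It also gives $\log n=14d\log m\le m$. As $I_K\le\log n$, we may assume $W(S)\le2n^2\log n\le2mn^2$.

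*Step 1: a crude bounding box.* Discard every $y\in S$ with $\sum_{x\in S\setminus\{y\}}\log N(x-y)>2m^2n$. At most $n/m$ points are lost. Call the remaining set $T$, and define $D_\tau,H,Y$ as above.

At most $n/2$ points $x$ have $\log N(x-y)>8dm^2$ for some $y\in Y$. So at least $n/4>(4d^3)^d$ points are $e^{8dm^2}$-close. Lemma 6(a) gives $H\le m^3$.

*Step 2: an adapted partition.* At each place $v$, enclose the $v$-coordinates of $T$ in a half-open cube (an interval or a square) of side $2D_v$. Call a dyadic subcube of side $l$ *heavy* if more than $n/m^5$ points of $T$ have $v$-coordinate within distance $ml$ of it. The initial cube is heavy.

A point is within $ml$ of $O(m^2)$ dyadic cubes of side $l$. Hence there are $O(m^7)$ heavy cubes of each side. Since $n/m^5>1$, (4) forces $l\ge D_ve^{-H}/(2m+2)$ for a heavy cube, so only $O(m^3)$ sides occur. The maximal non-heavy cubes therefore partition the initial cube into at most $m^{11}$ pieces.

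The products of these pieces form at most $m^{11d}$ disjoint boxes. By Lemma 5, each box of size at most $mR$ contains at most $(4mR)^d\le m^{2d}$ points. Discard the points in these boxes, losing at most $m^{13d}\le n/m$ more. The remaining set $T'$ has $n'\ge(1-2/m)n$ elements.

*Step 3: smoothing.* For $x\in T'$, let $Q(x)$ be its box, with sides $\ell_v(x)$. Let $\nu$ be the sum, over $x\in T'$, of the uniform probability measures on $Q(x)$. By Lemma 5, $\nu$ has density at most $e^{d/m}$. Dilating $\nu/n'$ to an element of $\mathcal F$ gives
$$\iint\log N(x-y)\,d\nu\,d\nu\ge n'^2(I_K+\log n'-d/m).\tag{6}$$

Call $(x,y)\in T'\times T'$ *good* if $|x-y|_v>m\max(\ell_v(x),\ell_v(y))$ for all $v$. Since the pieces are not heavy, at most $2dn^2/m^5$ pairs are not good, including the diagonal.

Let $x'\in Q(x)$ and $y'\in Q(y)$. For a good pair, $\log N(x'-y')\le\log N(x-y)+3d/m$. For any pair, $\log N(x'-y')\le H+d\log3\le2m^3$. Since all terms of $W(S)$ are nonnegative, the left side of (6) is at most $W(S)+O(dn^2/m)$. The claim follows, using $I_K\le\log n$ and $d\le\log n$. ∎

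**Existence of the limit in Theorem 2.** Fix $K$ and $f\in\mathcal F$. There are $n$-element sets $S_n\subset\mathcal O$ such that the sets $n^{-1/d}S_n$ are uniformly bounded and their normalised counting measures tend weakly to $f\,dx$. To construct them, cut $V$ into slowly shrinking cubes. In each cube, keep a proportion of the points of $n^{-1/d}\mathcal O$ approximating the mean of $f$ there, and then add or remove $o(n)$ points.

Bounding $\log N$ by the continuous function $\max(\log N,-A)$ and letting $A\to\infty$ gives
$$\limsup_n\big(W(S_n)/n^2-\log n\big)\le I(f).$$
With Proposition 7, this shows $\min_{|S|=n}W(S)=n^2(\log n+I_K+o(1))$. Lamoureux's Stirling formula, as applied in [BFS, Corollary 5.2], gives
$$2\sum_{i<n}\log N(i!_K)=n^2\big(\log n-\tfrac32-\gamma_K+\gamma+o(1)\big).$$
Subtracting shows that the limit exists and equals $\delta_K$.

## 4. The size of $\delta_K$

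Put $\theta(u)=2\sum_{k\ge1}(u-k)_+$. This function is convex and equals $u(u-1)$ at nonnegative integers. Put $\varphi(q)=q\,\theta(1/q)=2\sum_{k\geq1}(1-kq)_+$. For $\sigma>1$,
$$\int_0^\infty\varphi(q)q^{s-1}dq=Z(s):=\frac{2\zeta(s)}{s(s+1)}.$$
Near $s=1$ we have $Z(s)=\frac1{s-1}+\gamma-\frac32+O(|s-1|)$.

**Proposition 8.** $\delta_K\gg1$.

*Proof.* Let $f\in\mathcal F$ and $g(z)=\int f(x)f(x+z)\,dx$. The function $g$ is continuous, nonnegative and compactly supported. Hence $M(s)=\int g(z)N(z)^{s-1}dz$ is holomorphic for $\sigma>0$, with $M(1)=1$ and $M'(1)=I(f)$.

*Step 1: pigeonhole.* Suppose $p_i\in[0,1]$, and let $X$ be a sum of independent Bernoulli variables with these means. Then $\sum_{i\ne j}p_ip_j=\mathbb E\,\theta(X)\ge\theta(\sum p_i)$.

Let $\Lambda\subset V$ be a lattice of covolume $q$. Apply this inequality to the numbers $f(x+\lambda)$, $\lambda\in\Lambda$, integrate over $V/\Lambda$, and use Jensen's inequality. We get
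$$\sum_{\lambda\in\Lambda\setminus\{0\}}g(\lambda)\ge\varphi(q).\tag{7}$$

*Step 2: Hecke's unfolding.* Dilate representatives of the ideal classes to lattices $\Lambda_1,\dots,\Lambda_h$ of covolume $1$. Let $V^1=\{u\in V:N(u)=1\}$, with the Haar measure for which $dx=dq\,du$ when $x=q^{1/d}u$. The quotient $V^1/\mathcal O^\times$ is compact. Put $\kappa'=h\operatorname{vol}(V^1/\mathcal O^\times)$ and
$$U(q)=\frac1{\kappa'}\sum_i\int_{V^1/\mathcal O^\times}\ \sum_{\lambda\in\Lambda_i\setminus\{0\}}g(q^{1/d}u\lambda)\,du.$$
This is an average of left sides of (7), so $U\ge\varphi$. For $\sigma>1$, unfolding gives
$$\int_0^\infty U(q)q^{s-1}dq=\frac{M(s)}{\kappa'}\sum_i\ \sum_{\lambda\in(\Lambda_i\setminus\{0\})/\mathcal O^\times}N(\lambda)^{-s}=\frac{\zeta_K(s)M(s)}{\kappa'}.$$
By Riemann sums, $qU(q)\to1$ as $q\to0$. Comparing residues at $s=1$ shows $\kappa'=\kappa$. Thus
$$E(s):=\int_0^\infty\big(U(q)-\varphi(q)\big)q^{s-1}dq=\frac{\zeta_K(s)M(s)}\kappa-Z(s).\tag{8}$$

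The right side is holomorphic for $\sigma>0$, and $U-\varphi\geq0$. By Landau's theorem on the abscissa of convergence, the integral converges and (8) holds for all $\sigma>0$. In particular $|E(s)|\le E(\sigma)$, and $E(\sigma)$ is log-convex by Hölder's inequality. Also
$$E(1)=I(f)+\tfrac32+\gamma_K-\gamma.$$
It remains to prove $E(1)\gg1$. There are two cases.

*Case 1: $\zeta_K(\frac14)\le0$.* Then (8) gives $E(\frac14)\le|Z(\frac14)|$. We may assume $E(1)\le1$. Log-convexity then gives $|E(s)|\ll E(1)^{1/9}$ for $\frac13\le\sigma\le1$.

Fix an absolute $\sigma_0\in[\frac13,\frac12)$ such that $(s-1)Z(s)$ has no zero on the boundary of the rectangle $\sigma_0\le\sigma\le1$, $|t|\le T_0$. If $E(1)$ were below a suitable absolute constant, Rouché's theorem would show that
$$(s-1)\zeta_K(s)M(s)/\kappa=(s-1)Z(s)+(s-1)E(s)$$
has at most $N_{\mathbb Q}(T_0)$ zeros in the rectangle. But it has at least $N_K(T_0)/2$ zeros there, which contradicts (2).

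*Case 2: $\zeta_K(\frac14)>0$.* The functional equation gives $\zeta_K(\frac34)>0$. So $\zeta_K$ has a zero $\beta\in(\frac34,1)$, and $1-\beta$ is a zero too. On $(0,1)$ we have $-Z(\sigma)\asymp1/(\sigma(1-\sigma))$. Thus (8) gives $E(\beta)\asymp E(1-\beta)\asymp1/(1-\beta)$. By log-convexity,
$$E(\beta)\le E(1-\beta)^{\vartheta}E(1)^{1-\vartheta},\qquad\vartheta=(1-\beta)/\beta\le\tfrac13.$$
Hence $E(1)\gg1/(1-\beta)\geq1$. ∎

**Proposition 9.** $\delta_K\asymp B_K$. In particular, $\delta_K\gg\mathcal L$.

*Proof.* The upper bound follows from (3) and $d\ll\mathcal L\ll B_K$.

For the lower bound we use Stechkin's device of pairing a zero $\rho=\beta+it$ with $1-\bar\rho$. Put $X_\sigma=\sigma(\sigma-1)+\beta(1-\beta)+t^2$ and $b=t^2(1-2\beta)^2$. Then
$$\operatorname{Re}\frac1{\sigma-\rho}+\operatorname{Re}\frac1{\sigma-1+\bar\rho}=\frac{2\sigma-1}{X_\sigma+b/X_\sigma}.$$
For $1\le\sigma\le2$ we have $X_\sigma\le X_2$ and $X_\sigma X_2\ge b$. So the denominator is at most its value at $\sigma=2$. Summing over the zeros gives $L(\sigma)\ge L(2)/3$.

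Now $\frac12(\psi(1)-\psi(\frac12))=\log2>0.69$ and $\psi(2)-\psi(1)=1$. Also $\zeta_K'/\zeta_K$ is increasing on $(1,\infty)$. So, for an absolute $\sigma>1$ close enough to $1$, (Z1) gives
$$\tfrac23L(2)\ge L(2)-L(\sigma)\ge0.68r_1+0.98r_2-O(1).$$
Hence $B_K=L(1)\ge L(2)/3\ge0.34r_1+0.49r_2-O(1)$. With (3), this yields $\delta_K\ge B_K/10-O(1)$. Finally, Proposition 8 gives $B_K\le10\delta_K+O(1)\ll\delta_K$. ∎

## 5. Proof of Theorem 1

We need a uniform upper bound for the factorials. Let $\Lambda_K$ be the von Mangoldt function of $K$, and put
$$G(y)=e^{-y}\sum_{\mathfrak a}\Lambda_K(\mathfrak a)\,\varphi(e^{-y}N\mathfrak a).$$
For integers $q\geq1$ we have $2\sum_{i<n}\lfloor i/q\rfloor=n\varphi(q/n)$. Therefore
$$n^{-2}\log\mathcal D(S)=W(S)/n^2-G(\log n).\tag{9}$$

On $[j,j+1]$ we have $\theta(u)=2ju-j(j+1)$, so $\theta(u)/u^2$ is nondecreasing. Hence $G$ is nondecreasing. For $y,w>0$, Mellin inversion gives
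$$G(y)\le\frac1w\int_y^{y+w}G=\frac1{2\pi i}\int_{(2)}-\frac{\zeta_K'}{\zeta_K}(s)Z(s)e^{y(s-1)}k(s)\,ds,\qquad k(s)=\frac{e^{w(s-1)}-1}{w(s-1)}.$$

Move the contour to the curve $\sigma=1-c_1/\mathcal L_t$. By (Z3), we can choose $c_1\in\{c_0/2,c_0/4\}$ so that every point $s$ of this curve is at distance $\gg1/\mathcal L_t$ from $1$ and from all zeros, including the exceptional one.

On the curve we have $\zeta_K'/\zeta_K(s)\ll\mathcal L_t$, by the following standard argument. Put $s_1=1+1/\mathcal L_t+it$. By (Z1) and $L(\sigma)\ge0$,
$$|\zeta_K'/\zeta_K(s_1)|\le-\zeta_K'/\zeta_K(\operatorname{Re}s_1)\ll\mathcal L_t.$$
So (Z3) gives $\sum_{|\operatorname{Im}\rho-t|\le1}\operatorname{Re}\frac1{s_1-\rho}\ll\mathcal L_t$. Since $|s_1-\rho|\ll|s-\rho|$, we have
$$\Big|\frac1{s-\rho}-\frac1{s_1-\rho}\Big|\ll\operatorname{Re}\frac1{s_1-\rho}.$$
Subtracting the expansions in (Z3) at $s$ and $s_1$ proves the bound. It holds equally to the right of the curve for $|t|\ge1$, which justifies moving the contour.

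On the curve we also have
$$|Z(s)k(s)|\ll\frac1{w|s-1|^2},\qquad|s-1|^2\gg\mathcal L^{-2}+t^2,\qquad e^{y(\sigma-1)}\ll\frac{\mathcal L_t}y.$$
The new integral is therefore $O(\mathcal L^3/(wy))$. Collecting residues,
$$G(y)\le y-\tfrac32-\gamma_K+\gamma+\tfrac w2+X+O\big(\mathcal L^3/(wy)\big).\tag{10}$$
Here $X=0$ unless an exceptional zero $\beta$ was crossed. In that case, since $0<k(\beta)\leq1$, we may take $X=|Z(\beta)|e^{-y/\lambda}$, where $\lambda=1/(1-\beta)$ and $|Z(\beta)|=\lambda+O(1)$.

By Proposition 9, fix $c_2\in(0,1)$ with $\delta_K\ge2c_2\mathcal L$. Take $y=\log n\ge C\mathcal L$. We claim that $\delta_K-X\ge c_2\mathcal L$ if $C$ is large. This is clear if $X=0$. Otherwise $B_K\ge\lambda$, because $1-\beta$ is a zero. Then (3) gives
$$\delta_K-X\ge\lambda(1-e^{-y/\lambda})-O(\mathcal L)\ge\tfrac12\min(\lambda,y)-O(\mathcal L).$$
This proves the claim when $\lambda\ge C_1\mathcal L$ and $C\ge C_1$, for a large absolute $C_1$. When $\lambda<C_1\mathcal L$, we have $X\ll C_1\mathcal Le^{-C/C_1}$, which proves the claim for large $C$.

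Take $w=c_2\mathcal L$. By (9), (10) and Proposition 7,
$$n^{-2}\log\mathcal D(S)\ge\tfrac12c_2\mathcal L-O(\mathcal L/C)-O\big(n^{-1/(14d)}\log n\big).$$
The last error is $O(d\,m^{-1}\log m)$ with $m\ge R^{C/14}$. It tends to $0$ uniformly in $K$ as $C\to\infty$. So the right side is at least $c_2\mathcal L/4$ for large $C$. ∎

## 6. Quadratic fields: completion of Theorem 2

By (1), it suffices to prove that $J=-\frac12-\log2\pi$ for imaginary quadratic fields, and $J=-\frac12-\log4\pi$ for real quadratic fields.

**The imaginary case.** Here the kernel is $2\log|x-y|$. By Riesz's rearrangement inequality we may take $f$ radial. The logarithmic potential of a radial density is radially nondecreasing. So, if $f_0$ is the indicator of the centred disc of volume $1$, replacing either copy of $f$ by $f_0$ in the bilinear form does not increase it. Thus $I(f,f)\ge I(f_0,f)\ge I(f_0,f_0)$, and the upper bound for $J$ in Lemma 4 is an equality.

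**The real case.** For a density $p$ on $\mathbb R$, write $\mathcal E(p)=\iint\log|x-y|\,p(x)p(y)$. After a dilation, we need the following inequality.

**Proposition 10.** Let $p\le1$ be a compactly supported probability density on $\mathbb R^2$, with marginals $p_1,p_2$. Then
$$\mathcal E(p_1)+\mathcal E(p_2)\ge-\tfrac12-\log4\pi,$$
with equality for a disc of area $1$.

We deduce this from the entropic uncertainty principle on Hermitian matrices. The idea of treating logarithmic energy as a limit of matrix entropies is Voiculescu's; compare [HPU].

*Proof.* The marginals of the disc are semicircle laws of radius $r=\pi^{-1/2}$. Each has energy $\log(r/2)-\frac14$, which gives the equality statement.

*Step 1: a wave function.* Fix $\varepsilon>0$. Choose a smooth real function $u$, supported in $[0,1+\varepsilon]$, with $\sum_{j\in\mathbb Z}u(x+j)^2=1$. The functions $u(x-(1+\varepsilon)j)e^{2\pi ikx}$, for $(j,k)\in\mathbb Z^2$, are orthonormal.

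As at the end of §3, choose $n$ distinct points $(j_a,k_a)\in\mathbb Z^2$ of size $O(\sqrt n)$ whose empirical distribution, scaled by $n^{-1/2}$, tends to $p$. Let $u_1,\dots,u_n$ be the corresponding functions, and put
$$F(x_1,\dots,x_n)=(n!)^{-1/2}\det\big(u_a(x_b)\big),\qquad\mathcal V(x)=\prod_{a<b}(x_b-x_a).$$

Then $|F|^2$ is a probability density. Its two-point correlation function is
$$\varrho(x)\varrho(y)-\Big|\sum_a u_a(x)\overline{u_a(y)}\Big|^2\le\varrho(x)\varrho(y),\qquad\varrho=\sum_a|u_a|^2.$$
After scaling by $n^{-1/2}$, the measure $\varrho/n$ has bounded second moment and tends to the $(1+\varepsilon)$-dilate of $p_1$. Apply the correlation bound to the nonnegative continuous kernel $\max(\log(|x-y|/\sqrt n)+A,0)$. Letting $n\to\infty$ and then $A\to\infty$ gives
$$\int|F|^2\log\mathcal V^2\le n^2\big(\tfrac12\log n+\mathcal E(p_1)+\log(1+\varepsilon)+o(1)\big).\tag{11}$$

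Use the Fourier kernel $e^{-2\pi i\langle x,\xi\rangle}$. Then $\hat F$ is the determinant built in the same way from the $\hat u_a$, and $|\hat u_a(\xi)|=|\hat u(\xi-k_a)|$. The same argument gives
$$\int|\hat F|^2\log\mathcal V^2\le n^2\big(\tfrac12\log n+\mathcal E(p_2)+o(1)\big).\tag{12}$$
Under both densities, each coordinate has second moment $O(n)$. So $h(|F|^2)$ and $h(|\hat F|^2)$ are at most $O(n\log n)$. Constants in this proof may depend on $p$ and $u$.

*Step 2: lifting to matrices.* Give the $n\times n$ Hermitian matrices the inner product $\operatorname{tr}(AB)$. By Weyl's integration formula, the integral of a symmetric function of the eigenvalues $x\in\mathbb R^n$ is its integral against $b_n\mathcal V(x)^2dx$, where
$$b_n=\frac{(2\pi)^{n(n-1)/2}}{\prod_{j=1}^nj!},\qquad2\log b_n=n^2\big(\log2\pi+\tfrac32-\log n+o(1)\big).$$

For a matrix $A$ with eigenvalues $x$, put $\Psi(A)=b_n^{-1/2}F(x)/\mathcal V(x)$. As $F$ is smooth and antisymmetric, $\Psi$ is well defined and bounded. It has compact support and $L^2$-norm $1$.

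The Harish-Chandra–Itzykson–Zuber formula [IZ] says the following. If $B$ has eigenvalues $\xi$, the average of $e^{-2\pi i\operatorname{tr}(AB)}$ over the unitary conjugates of $A$ is a constant times $\det(e^{-2\pi ix_a\xi_b})/(\mathcal V(x)\mathcal V(\xi))$. Hence $\hat\Psi(B)$ is a constant times $\hat F(\xi)/\mathcal V(\xi)$. By Plancherel's theorem, the constant has modulus $b_n^{-1/2}$. It follows that
$$h(|\Psi|^2)=h(|F|^2)+\log b_n+\int|F|^2\log\mathcal V^2,$$
and likewise for $\hat\Psi$ and $\hat F$. All these entropies are finite, since the densities are bounded and have finite second moments.

The Hirschman–Beckner inequality [Be] in dimension $n^2$ states that
$$h(|\Psi|^2)+h(|\hat\Psi|^2)\ge n^2(1-\log2).$$
Inserting (11) and (12), dividing by $n^2$ and letting $n\to\infty$, we obtain
$$1-\log2\le\log2\pi+\tfrac32+\mathcal E(p_1)+\mathcal E(p_2)+\log(1+\varepsilon).$$
Let $\varepsilon\to0$. ∎

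Together with §3 and Proposition 9, this proves Theorem 2.

## 7. Proof of Theorem 3

Fix $K$. If the first assertion fails, there are sets $S\subset\mathcal O$, of sizes $n\to\infty$, with $N(x-y)\le(1+o(1))n$ for all $x,y\in S$. Lemma 6(b) gives $\prod_\tau D_\tau\ll n$. By Dirichlet's unit theorem, we may multiply each $S$ by a unit so that $D_\tau\ll n^{1/d}$ for all $\tau$. Translate so that $0\in S$.

The sets $n^{-1/d}S$ are now uniformly bounded. Along a subsequence, their normalised counting measures converge to a probability measure. Since $n^{-1/d}\mathcal O$ has covolume $1/n$, the limit is $f\,dx$ with $f\in\mathcal F$. Any $x,y$ in its support satisfy $N(x-y)\le1$. So $g(z)=\int f(x)f(x+z)\,dx$ vanishes when $N(z)>1$, and by continuity when $N(z)\ge1$.

We finish with a zero count of the kind used for the Steinhaus tiling problem; compare [K]. Let $u\in V$ with $N(u)=1$. The lattice $\Lambda=u\mathcal O$ has covolume $1$, and $g$ vanishes on $\Lambda\setminus\{0\}$. Define $\hat f$ and the dual lattice $\Lambda^*$ using the trace pairing. Parseval's identity for the $\Lambda$-periodisation of $f$ gives
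$$\sum_{\xi\in\Lambda^*}|\hat f(\xi)|^2=\sum_{\lambda\in\Lambda}g(\lambda)=\int f^2\le1=|\hat f(0)|^2.$$
So $\hat f$ vanishes on $\Lambda^*\setminus\{0\}$. Note that $\Lambda^*\supset u^{-1}\mathcal O$.

Given a nonzero $\alpha\in\mathcal O$, take $r=N(\alpha)^{1/d}$ and $u=\alpha/r$. Then $r\cdot1=u^{-1}\alpha\in\Lambda^*$. Hence the entire function
$$\Phi(z)=\int_V f(x)e^{-2\pi iz\operatorname{Tr}x}\,dx$$
vanishes at $N(\alpha)^{1/d}$ for every nonzero $\alpha\in\mathcal O$.

There are $\gg X^d$ principal ideals of norm at most $X^d$, and only $O_\varepsilon(k^\varepsilon)$ ideals of any given norm $k$. So $\Phi$ has $\gg X^{d-1/2}$ distinct zeros in $[0,X]$. But $\Phi$ has exponential type and $\Phi(0)=1$, so Jensen's formula allows only $O(X)$ zeros there. Since $d\ge2$, this is a contradiction.

Finally, suppose a Schinzel sequence exists. Its terms are distinct. For large $n$, its first $n$ terms include $x,y$ with $N(x-y)>n$. Put $\mathfrak a=(x-y)$. Then $x$ and $y$ are among the first $N\mathfrak a$ terms and are congruent modulo $\mathfrak a$, which is impossible. ∎
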